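\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newtheorem*{pro}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Periodic points and equilibrium states]{Periodic points and equilibrium states in continuum-wise hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
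We show that the periodic points and the equilibrium states of a continuum-wise hyperbolic homeomorphism are governed by the number of points in which its local stable and unstable continua meet. If this number is bounded, then each chain recurrent class has a unique equilibrium state for every potential with a continuum-wise Bowen property, and in particular a unique measure of maximal entropy. If it is finite, then periodic pseudo-orbits are shadowed by periodic orbits and the growth rate of periodic points is at least the topological entropy, but a measure of maximal entropy may fail to exist. Without finiteness, we construct a topologically mixing continuum-wise hyperbolic homeomorphism with no periodic points, answering a question of Artigue, Carvalho, Cordeiro and Vieitez. The positive results hold on every Peano continuum and assume nothing about holonomies.
\end{abstract}

\maketitle
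\tableofcontents

\section{Introduction}

A transitive Anosov diffeomorphism has a dense set of periodic points and exactly one measure of maximal entropy. Neither fact needs differentiability. By the work of Bowen \cite{Bo}, both hold for transitive homeomorphisms that are \emph{topologically hyperbolic}, that is, expansive with the shadowing property. Expansiveness is used twice. It forces the point that shadows a periodic pseudo-orbit to be periodic, and it allows entropy to be computed at one fixed scale.

Both steps break down in a simple example. A linear Anosov diffeomorphism of $\T^2$ commutes with $x\mapsto -x$ and induces a homeomorphism of $\mathbb S^2$. This map has the shadowing property, but every dynamical ball centered at a transitive point contains a Cantor set \cite{ACCV2}. Its hyperbolicity is seen on continua rather than on pairs of points. Building on Kato's work \cite{Ka}, Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV} turned this observation into a definition. Let $C^s_\eps(x)$ and $C^u_\eps(x)$ be the connected components of $x$ in its local stable and unstable sets $W^s_\eps(x)$ and $W^u_\eps(x)$. We abbreviate \emph{continuum-wise} to \emph{cw}.

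\begin{definition}
A homeomorphism $f$ of a Peano continuum $X$ is \emph{cw-hyperbolic} if it has the following two properties.
\begin{enumerate}
\item \emph{Cw-expansivity}: for some $c>0$, no non-trivial continuum $C$ satisfies $\diam f^k(C)\le c$ for all $k\in\Z$.
\item \emph{Cw-local-product-structure}: for each $\eps>0$ there is $\delta>0$ such that $d(x,y)<\delta$ implies $C^s_\eps(x)\cap C^u_\eps(y)\neq\emptyset$.
\end{enumerate}
It is \emph{cw$_F$-hyperbolic} if, in addition, for some $c>0$ all the sets $C^s_c(x)\cap C^u_c(x)$ are finite. It is \emph{cwN-hyperbolic} if for some $c>0$ they all have at most $N$ points.
\end{definition}

The case $N=1$ is topological hyperbolicity, and the example on the sphere has $N=2$. A shadowing lemma and a spectral decomposition were proved in \cite{ACCV} for all cw-hyperbolic homeomorphisms. The next part of the classical theory was left open.

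\begin{pro}
Does a cw-hyperbolic homeomorphism have periodic points, and are they dense in the non-wandering set? Does it have a measure of maximal entropy, and is this measure unique in the transitive case?
\end{pro}

The first half is Question 1 of \cite{ACCV}, where existence is proved on surfaces. Carvalho and Rego \cite{CR} obtained density under an extra hypothesis on the stable and unstable holonomies. Under the same hypothesis Carvalho, Oprocha and Rego \cite{COR} obtained periodic shadowing. They also took up the second half of the problem, explained why Bowen's construction does not carry over, and settled it for the example on the sphere. More recently, Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS} proved that the cw$_F$-hyperbolic homeomorphisms of surfaces are, up to conjugacy, linear Anosov maps and quotients of affine ones. Their methods are two-dimensional.

In this paper we solve the problem for each of the three classes in the definition, on arbitrary Peano continua. The three answers are different.

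\medskip
\begin{center}
\begin{tabular}{l|l|l}
 & periodic points & measure of maximal entropy\\
 & & (transitive case)\\ \hline
cwN-hyperbolic & dense (Theorem \ref{closing}) & exists, is unique (Theorem \ref{equilibrium})\\
cw$_F$-hyperbolic & dense (Theorem \ref{closing}) & may not exist (Theorem \ref{nomme})\\
cw-hyperbolic & may not exist (Theorem \ref{aperiodic}) & may not exist (Theorem \ref{nomme})
\end{tabular}
\end{center}
\medskip

Here density is meant in the chain recurrent set. The uniqueness theorem covers equilibrium states and gives full support and the Kolmogorov property. The examples also answer Questions 2 and 3 of \cite{ACCV}: a cw-hyperbolic homeomorphism can have a Cantor set of fixed points, and it need not be cwN-hyperbolic for any $N$. They live on two-dimensional Peano continua. We do not obtain such examples on manifolds.

\section{Local stable and unstable continua}\label{prelim}

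In this section we fix notation and collect what is needed from \cite{ACCV}. Let $f\colon X\to X$ be cw-hyperbolic. We write
$$d_n(x,y)=\max_{0\le k\le n}d(f^kx,f^ky),\qquad \Gamma_\gamma(x)=\{y:\ d(f^kx,f^ky)\le\gamma\text{ for all }k\in\Z\}.$$
For $r>0$ and $k\in\Z$, let $S^k_r(x)$ be the set of points $y$ such that some continuum $C\ni x,y$ satisfies $\diam f^j(C)\le r$ for all $j\ge k$. Define $U^k_r(x)$ in the same way with $j\le k$. We omit the superscript when $k=0$. Thus $y\in S^k_r(x)$ means $f^ky\in S_r(f^kx)$, and
$$S_r(x)\subset C^s_r(x)\subset S_{2r}(x),\qquad U_r(x)\subset C^u_r(x)\subset U_{2r}(x).$$
Fix a cw-expansivity constant $c$, which we are free to decrease. An inclusion written without a base point is meant at every base point.

\begin{enumerate}
\item[(P1)] The relations $y\in S^k_r(x)$ and $y\in U^k_r(x)$ are closed and symmetric. If $y\in S^k_r(x)$ and $z\in S^k_{r'}(y)$, then $z\in S^k_{r+r'}(x)$, and likewise for $U$. Also $S^k_r\subset S^{k+1}_r$ and $U^{k+1}_r\subset U^k_r$.
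\item[(P2)] Given $r>0$ and $L\in\N$, for all small $r'>0$ and all $k$ we have $S^{k+L}_{r'}\subset S^k_r$ and $U^k_{r'}\subset U^{k+L}_r$.
\item[(P3)] For each $\eta>0$ there is $m(\eta)\in\N$ such that a continuum $C$ with $\diam f^j(C)\le c$ for $|j|\le m(\eta)$ has $\diam C\le\eta$. Hence $S^k_c\subset S^{k+m(\eta)}_\eta$ and $U^k_c\subset U^{k-m(\eta)}_\eta$.
\item[(P4)] For each $r>0$ there is $\delta(r)\in(0,r]$ such that $d(f^kx,f^ky)\le\delta(r)$ implies $U^k_r(x)\cap S^k_r(y)\ne\emptyset$.
\item[(P5)] If $f$ is cw$_F$-hyperbolic and $c$ is small, then all the sets $U^k_c(x)\cap S^k_c(y)$ are finite. If $f$ is cwN-hyperbolic, they have at most $N$ points.
\end{enumerate}

Properties (P1) and (P3) follow by taking unions and Hausdorff limits of continua; (P3) is due to Kato \cite{Ka}. Property (P2) is uniform continuity and (P4) is the cw-local-product-structure. For (P5), note that if $z\in U_c(x)\cap S_c(y)$, then this set is contained in $C^u_{2c}(z)\cap C^s_{2c}(z)$. By uniform continuity, each positive power of $f$ is again cw-hyperbolic, and it is cw$_F$- or cwN-hyperbolic when $f$ is.

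\begin{theorem}[{\cite[Theorem 2.5, Corollary 2.2 and Theorem 3.2]{ACCV}}]\label{known}
A cw-hyperbolic homeomorphism $f$ has the shadowing property and finitely many chain recurrent classes. Each class is a disjoint union of compact sets $\Lambda_1,\dots,\Lambda_p$ that are cyclically permuted by $f$, and $f^p$ is topologically mixing on each of them. If $f$ is cwN-hyperbolic, then $f\times f$ is cwN$^2$-hyperbolic.
\end{theorem}

A point whose $\alpha$-limit and $\omega$-limit sets lie in a chain recurrent class $\Lambda$ belongs to $\Lambda$. Together with (P3) and the finiteness of the number of classes, this gives one more property.

\begin{enumerate}
\item[(P6)] If $x,y\in\Lambda$, then $U^k_c(x)\cap S^k_c(y)\subset\Lambda$. Every full orbit that stays close enough to $\Lambda$ lies in $\Lambda$.
\end{enumerate}

\section{CwN-hyperbolicity and equilibrium states}

Bowen's uniqueness theorem concerns potentials whose Birkhoff sums vary by a bounded amount on dynamical balls. We require this only along continua. Write $\varphi_n=\sum_{k=0}^{n-1}\varphi\circ f^k$.

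\begin{definition}
Two points are \emph{$n$-linked} if they lie in a continuum $C$ with $\diam f^k(C)\le c$ for $0\le k\le n$. Let $\osc_n(\psi)$ be the supremum of $|\psi(x)-\psi(y)|$ over $n$-linked pairs. A continuous function $\varphi$ has the \emph{cw-Bowen property} if $C_\varphi=\sup_n\osc_n(\varphi_n)$ is finite for some $c>0$.
\end{definition}

Constants and potentials with the usual Bowen property are examples. For every continuous $g$, (P3) gives
\begin{equation}\label{sublinear}
\osc_n(g_n)=o(n).
\end{equation}
An \emph{equilibrium state} for $\varphi$ is an invariant probability measure that maximizes $h_\mu(f)+\int\varphi\,d\mu$. We call $f$ \emph{asymptotically entropy expansive} if for each $\tau>0$ there is $\gamma>0$ such that, for every $\eta>0$, the largest cardinality of an $(n,\eta)$-separated subset of a $d_n$-ball of radius $\gamma$ has exponential growth rate at most $\tau$. By Misiurewicz \cite{Mi}, the entropy is then finite and $\mu\mapsto h_\mu(f)$ is upper semicontinuous. This is our first main result.

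\begin{theorem}\label{equilibrium}
Let $\Lambda$ be a chain recurrent class of a cwN-hyperbolic homeomorphism $f$.
\begin{enumerate}
\item The map $f|_\Lambda$ is asymptotically entropy expansive. In particular, every continuous potential has an equilibrium state.
\item If $\varphi$ has the cw-Bowen property, then $f|_\Lambda$ has exactly one equilibrium state for $\varphi$, and its support is $\Lambda$.
\item If, moreover, $f|_\Lambda$ is topologically mixing, then this measure has the Kolmogorov property.
\end{enumerate}
\end{theorem}

Since $X$ is connected, Theorem \ref{known} shows that a transitive $f$ is mixing.

\begin{corollary}
A transitive cwN-hyperbolic homeomorphism has a unique measure of maximal entropy. It has full support and the Kolmogorov property.
\end{corollary}

The usual criteria do not apply here. A cw-hyperbolic homeomorphism that is not expansive is not entropy expansive either \cite[Section 3]{ACCV}. The theorem of Climenhaga and Thompson \cite{CT} needs measures of large pressure to be almost expansive, and this already fails on the sphere.

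We therefore count intersection points of unstable and stable continua, in the spirit of Margulis \cite{Ma}, instead of separated orbits. These points may be arbitrarily close to each other at all times. The key observation is that cutting an orbit or gluing two orbits is nevertheless a boundedly-to-one operation on them, by (P5). This gives estimates with no subexponential error. Uniqueness then follows by counting orbits that switch from one equilibrium state to another, an idea used for expansive systems by Pavlov \cite{Pa}.

\subsection{Heteroclinic points}

Replace $f$, $\Lambda$, $\varphi$ by $f^p$, $\Lambda_1$, $\varphi_p$, as in Theorem \ref{known}. The set $\Lambda_1$ is a chain recurrent class of $f^p$, and the equilibrium states of the two systems correspond bijectively. So we may assume that $f|_\Lambda$ is topologically mixing.

For the rest of this section all points are taken in $\Lambda$, which (P6) allows. We fix $o\in\Lambda$ and put $\eps=c/4$. For $x,y\in\Lambda$ and $n\ge0$ define
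$$H_n(x,y)=\{z\in\Lambda:\ z\in U_{2\eps}(x),\ f^nz\in S_{2\eps}(y)\}.$$

\begin{lemma}\label{connect}
There is $m\ge m(\eps)$ such that for all $p,q\in\Lambda$ some $v\in\Lambda$ satisfies $v\in U_\eps(p)$ and $f^mv\in S_\eps(q)$.
\end{lemma}

\begin{proof}
Let $\delta=\delta(\eps/2)$. By mixing and compactness there is $m\ge\max\{m(\eps),m(\delta/2)\}$ such that for all $p,q$ some $w$ has $d(w,p)\le\delta/2$ and $d(f^mw,q)\le\delta/2$. Take $w'\in U_{\eps/2}(p)\cap S_{\eps/2}(w)$. By (P3), $d(f^mw',q)\le\delta$. Choose $v$ with $f^mv\in U_{\eps/2}(f^mw')\cap S_{\eps/2}(q)$. Then $v\in U_\eps(p)$ by (P1).
\end{proof}

\begin{lemma}[Gluing]\label{glue}
For all $n_1,n_2\ge0$ and $x_1,y_1,x_2,y_2\in\Lambda$ there is a map
$$H_{n_1}(x_1,y_1)\times H_{n_2}(x_2,y_2)\to H_{n_1+n_2+3m}(o,o),\qquad (z_1,z_2)\mapsto v,$$
which is at most $N^4$-to-one, and such that $f^mv$ is $n_1$-linked to $z_1$ and $f^{n_1+2m}v$ is $n_2$-linked to $z_2$.
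\end{lemma}

\begin{proof}
Let $n=n_1+m+n_2$. Apply Lemma \ref{connect} three times to choose $v_1$, $v_2$ and $v$ with
\begin{align*}
f^{n_1}v_1&\in U_\eps(f^{n_1}z_1), & f^{n_1+m}v_1&\in S_\eps(z_2),\\
f^{n}v_2&\in U_\eps(f^{n}v_1), & f^{n+m}v_2&\in S_\eps(o),\\
v&\in U_\eps(o), & f^mv&\in S_\eps(v_2).
\end{align*}
Then $v\in H_{n+2m}(o,o)$. Each of the two required links is the union of three of the continua above, so its relevant iterates have diameter at most $3\eps$. By (P1),
\begin{align*}
v_2&\in S_\eps(f^mv)\cap U_{4\eps}(x_1), & f^nv_1&\in U_\eps(f^nv_2)\cap S_{3\eps}(y_2),\\
z_2&\in S_\eps(f^{n_1+m}v_1)\cap U_{2\eps}(x_2), & f^{n_1}z_1&\in U_\eps(f^{n_1}v_1)\cap S_{2\eps}(y_1).
\end{align*}
Given $v$, property (P5) thus leaves at most $N$ possibilities for each of $v_2,v_1,z_2,z_1$ in turn.
\end{proof}

\begin{lemma}\label{span}
For each $\eta>0$, all large $l$, all $n\ge0$ and all $w\in\Lambda$, there is $v\in H_{n+2l}(o,o)$ with $d_n(f^lv,w)\le\eta$.
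\end{lemma}

\begin{proof}
Let $l\ge2m+m(\eta)$, $n_1=n+2l-3m$ and $z_1=f^{m-l}w$. Glue the point $z_1\in H_{n_1}(z_1,f^{n_1}z_1)$ to $o\in H_0(o,o)$ and apply (P3).
\end{proof}

The next lemma limits the number of heteroclinic points that a fixed scale fails to distinguish. It implies that each $H_n(x,y)$ is finite.

\begin{lemma}\label{tail}
For each $L\in\N$ there is $\gamma>0$ such that every subset of any $H_n(x,y)$ with $d_n$-diameter at most $\gamma$ has at most $N^{n/L+2}$ points.
\end{lemma}

\begin{proof}
By (P2) choose $r\le\eps$ with $S^{k+L}_r\subset S^k_\eps$ and $U^k_r\subset U^{k+L}_\eps$, and let $\gamma=\delta(r)$. Fix a point $z_*$ of the subset. For any point $z$ of the subset and each multiple $k$ of $L$ in $[0,n]$, choose
$$v_k\in U^k_r(z)\cap S^k_r(z_*).$$
Then
$$v_0\in U_{3\eps}(x)\cap S_\eps(z_*)\qquad\text{and}\qquad v_{k+L}\in U^k_{2\eps}(v_k)\cap S^k_\eps(z_*).$$
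For the last value of $k$ we have $f^nz\in U_\eps(f^nv_k)\cap S_{2\eps}(y)$. So $z$ is determined by $\lfloor n/L\rfloor+2$ successive choices, each among at most $N$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equilibrium}(1)]
Take $L$ and $\gamma$ as in Lemma \ref{tail}, and let $\eta\le\gamma/2$. Let $E$ be an $(n,\eta)$-separated subset of a $d_n$-ball of radius $\gamma/4$. Lemma \ref{span}, applied with $\eta/3$, assigns distinct points of $H_{n+2l}(o,o)$ to the points of $E$, with $l$ independent of $n$. Their orbits are within $\gamma$ of each other during $[l,l+n]$.

Sort these points by their positions, at the other $2l$ times, in a fixed finite partition of $\Lambda$ into sets of diameter at most $\gamma$. The number of groups is bounded independently of $n$, and Lemma \ref{tail} applies to each group. Hence the growth rate of $\#E$ is at most $(\log N)/L$, and $L$ is arbitrary.
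\end{proof}

\subsection{Growth estimates}

Fix $\varphi$ with the cw-Bowen property, and let $P<\infty$ be its topological pressure on $\Lambda$. The \emph{weight} of a set $E\subset H_n(x,y)$ is $\sum_{z\in E}e^{\varphi_n(z)}$. By Lemma \ref{glue}, gluing two sets of weights $a_1$ and $a_2$ produces a set of weight at least
\begin{equation}\label{weight}
c_0a_1a_2,\qquad\text{where }c_0=N^{-4}e^{-2C_\varphi-3m\|\varphi\|_\infty}.
\end{equation}
For a continuous function $\psi$ put
$$Z_n[\psi]=\sup_{x,y\in\Lambda}\ \sum_{z\in H_n(x,y)}e^{\psi(z)},\qquad Z_n=Z_n[\varphi_n].$$

\begin{lemma}\label{upper}
There is $C_0$ such that $Z_n\le C_0e^{nP}$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Take $L$ and $\gamma$ as in Lemma \ref{tail}, with $\gamma$ so small that $\varphi$ varies by at most $1/L$ on sets of diameter $\gamma$. Let $E$ be a maximal $\gamma/2$-separated subset of $\Lambda$ for $d_n$. Covering $H_n(x,y)$ by the $d_n$-balls of radius $\gamma/2$ centered in $E$, we get
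$$Z_n\le N^{n/L+2}e^{n/L}\sum_{w\in E}e^{\varphi_n(w)}.$$
Since $L$ is arbitrary, $\limsup\frac1n\log Z_n\le P$. On the other hand, \eqref{weight} gives $Z_{k(n+3m)-3m}\ge c_0^{k-1}Z_n^k$ for all $k\ge1$. Taking $k$-th roots and letting $k\to\infty$ yields $c_0Z_n\le e^{(n+3m)P}$.
\end{proof}

The estimate in the other direction must hold for a single $n$ and for functions that are not Birkhoff sums.

\begin{lemma}[Cutting]\label{cut}
There is $C_1$ such that, for every $n\ge m$, every continuous $\psi$ and every invariant probability measure $\mu$ on $\Lambda$,
$$nh_\mu(f)+\int\psi\,d\mu\le\log Z_n[\psi]+\osc_n(\psi)+C_1.$$
\end{lemma}

\begin{proof}
Fix a finite $\delta(\eps)$-dense set $Y\subset\Lambda$. We cut each $w\in H_{kn}(o,o)$ into $k$ pieces. Choose $p_0\in Y$ that is $\delta(\eps)$-close to $w$, and $w_0\in S_\eps(w)\cap U_\eps(p_0)$. Given $w_i\in U_\eps(p_i)$ with $i<k$, choose $p_{i+1}\in Y$ that is $\delta(\eps)$-close to $f^nw_i$, and then points $z_i$ and $w_{i+1}$ with
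$$f^nz_i\in U_\eps(f^nw_i)\cap S_\eps(p_{i+1}),\qquad w_{i+1}\in S_\eps(f^nw_i)\cap U_\eps(p_{i+1}).$$
Then $z_i\in H_n(p_i,p_{i+1})$. Since $n\ge m(\eps)$, induction and (P3) give $w_i\in S_{2\eps}(f^{in}w)$. Hence $z_i$ is $n$-linked to $f^{in}w$.

The points $p_0,\dots,p_k$ and $z_0,\dots,z_{k-1}$ determine $w$ up to $N^{k+2}$ possibilities. Indeed, we recover $w_k,w_{k-1},\dots,w_0,w$ in this order from
$$w_k\in U_\eps(p_k)\cap S_{4\eps}(o),\quad f^nw_i\in U_\eps(f^nz_i)\cap S_\eps(w_{i+1}),\quad w\in U_{2\eps}(o)\cap S_\eps(w_0).$$
It follows that
$$\sum_{w\in H_{kn}(o,o)}\exp\sum_{i=0}^{k-1}\psi(f^{in}w)\le N^{k+2}(\#Y)^{k+1}e^{k\osc_n(\psi)}Z_n[\psi]^k.$$
Given $\eta>0$, apply Lemma \ref{span} with $l$ a multiple of $n$. For every $k$, the set $f^l(H_{kn+2l}(o,o))$ is $(k,\eta)$-spanning for $f^n|_\Lambda$. So the pressure of $\psi$ for $f^n|_\Lambda$ is at most $\log Z_n[\psi]+\osc_n(\psi)+\log(N\#Y)$. The variational principle \cite{Wa} finishes the proof.
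\end{proof}

Together, these two lemmas show that a definite part of the total weight looks like any given equilibrium state.

\begin{lemma}\label{typical}
There is $c_1>0$ with the following property. Let $\mu$ be an equilibrium state for $\varphi$, and let $u_n\colon\Lambda\to[0,1]$ be continuous functions with $\int u_n\,d\mu\to1$ and $\osc_n(u_n)\le\frac12$ for large $n$. Then for every large $n$ there are $x,y\in\Lambda$ such that $\{z\in H_n(x,y):u_n(z)>0\}$ has weight at least $c_1e^{nP}$.
\end{lemma}

\begin{proof}
Fix $t>0$ with $e^{t/4-C_\varphi-C_1}\ge3C_0$, and let $\psi=\varphi_n+tu_n$. When $n$ is large we have $\int u_n\,d\mu\ge\frac34$, and Lemma \ref{cut} gives
$$\log Z_n[\psi]\ge nP+\tfrac34t-\tfrac12t-C_\varphi-C_1.$$
So the sum of $e^\psi$ over some $H_n(x,y)$ is at least $2C_0e^{nP}$. By Lemma \ref{upper}, the points with $u_n=0$ contribute at most $C_0e^{nP}$. The other points therefore have weight at least $C_0e^{-t}e^{nP}$.
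\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{equilibrium}(2) and (3)]
An equilibrium state exists by (1), and almost all its ergodic components are equilibrium states. Suppose that $\mu_0\ne\mu_1$ are ergodic equilibrium states. Choose a continuous $g$ with $\int g\,d\mu_i=i$ for $i=0,1$, and fix an integer $K\ge2$.

Let $\chi\colon\R\to[0,1]$ be continuous, with $\chi(0)=1$ and $\chi(s)=0$ for $|s|\ge1/(4K)$. By the ergodic theorem and \eqref{sublinear}, Lemma \ref{typical} applies to $\mu_i$ and $u_n=\chi(g_n/n-i)$. For large $n$ and $1\le j<K$, it gives
\begin{itemize}
\item a subset of some $H_{jn}(x,y)$, of weight at least $c_1e^{jnP}$, on which $|g_{jn}|\le jn/(4K)$;
\item a subset of some $H_{(K-j)n}(x',y')$, of weight at least $c_1e^{(K-j)nP}$, on which $|g_{(K-j)n}-(K-j)n|\le(K-j)n/(4K)$.
\end{itemize}
Glue these two sets. We obtain $E_j\subset H_{Kn+3m}(o,o)$ of weight at least $c_0c_1^2e^{KnP}$. By \eqref{sublinear}, on $E_j$ we have
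$$|g_{Kn+3m}-(K-j)n|\le n/4+o(n).$$
So $E_1,\dots,E_{K-1}$ are pairwise disjoint for large $n$, and Lemma \ref{upper} gives
$$(K-1)c_0c_1^2\le C_0e^{3mP}.$$
The constants do not depend on $K$, so this is false for large $K$. Hence there is a unique equilibrium state $\mu$.

Suppose next that some $p\in\Lambda$ is not in $\supp\mu$. We may assume that $c$ was chosen with $d(p,\supp\mu)>6c$. Lemma \ref{typical} applies to
$$u_n(z)=\max\Big\{0,\ 1-\frac1{2c}\max_{0\le k\le n}d(f^kz,\supp\mu)\Big\}.$$
For $1\le j<K$, glue the resulting set of length $jn$ to the point $p\in H_0(p,p)$. Then glue the outcome to the resulting set of length $(K-j)n$. This gives $E_j\subset H_{Kn+6m}(o,o)$ of weight at least $c_0^2c_1^2e^{KnP}$. The orbit of a point of $E_j$ is at distance less than $4c$ from $\supp\mu$ during $[2m,jn+2m]$, and at distance more than $4c$ at time $jn+3m$. Thus the sets $E_j$ are pairwise disjoint when $n\ge m$, and Lemma \ref{upper} is again contradicted for large $K$. This proves (2).

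For (3) we use a criterion of Ledrappier \cite[Proposition 1.4]{Le}, see also \cite[Theorem 2.5]{CaT}. It says that if a system is asymptotically entropy expansive and its Cartesian square has a unique equilibrium state for $\varphi(x)+\varphi(y)$, then the equilibrium state for $\varphi$ has the Kolmogorov property. Here $f\times f$ is cwN$^2$-hyperbolic, $\Lambda\times\Lambda$ is a mixing chain recurrent class, and $\varphi(x)+\varphi(y)$ has the cw-Bowen property. So (1) and (2) supply the hypotheses.
\end{proof}

\section{Cw$_F$-hyperbolicity and periodic points}

We now turn to the closing lemma. A point that shadows a periodic pseudo-orbit need not be periodic, because many points may shadow the same pseudo-orbit. We show that, when intersections are finite, enough orbits are expansive for the classical argument to be completed.

\begin{theorem}\label{closing}
Let $f$ be a cw$_F$-hyperbolic homeomorphism.
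\begin{enumerate}
\item For each $\eps>0$ there is $\delta>0$ such that every periodic $\delta$-pseudo-orbit is $\eps$-shadowed by a periodic point. In particular, the periodic points are dense in the chain recurrent set.
\item $\displaystyle\limsup_{n\to\infty}\frac1n\log\#\Fix(f^n)\ge h_{\rm top}(f)$.
\end{enumerate}
\end{theorem}

In (1), the period of the point is allowed to be a multiple of the period of the pseudo-orbit, as in the definition of periodic shadowing in \cite{COR}.

The proof studies the sets
$$T_r=\{x\in X:\ S_r(x)\cap U_r(x)\ne\{x\}\}.$$
By (P1), each $T_r$ is a countable union of closed sets. We first show that an orbit with a non-trivial dynamical ball must visit $T_r$. By finiteness no point lies in every $T_r$, and Baire's theorem then produces expansive orbits inside each compact invariant set.

\subsection{Expansive orbits}

\begin{lemma}\label{partner}
For each $r\in(0,c]$ there is $\gamma>0$ with the following property. If $d(f^kx,f^ky)\le\gamma$ and $f^kx\notin T_r$ for all $|k|\le K$, then $x$ and $y$ lie in a continuum $C$ with $\diam f^k(C)\le c$ for all $|k|\le K$.
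\end{lemma}

\begin{proof}
Choose $r_1\le r/2$ with $U^k_{2r_1}\subset U^{k+1}_r$. Put $r_2=\delta(r_1)/2$ and $\gamma=\delta(r_2)$, and take
$$z\in U^{-K}_{r_2}(x)\cap S^{-K}_{r_2}(y).$$
Then $d(f^kz,f^kx)\le r_2+\gamma\le\delta(r_1)$ for $|k|\le K$.

We claim that $z\in U^k_{r_1}(x)$ for $-K\le k\le K$. This holds for $k=-K$. Assume it for some $k<K$, and take $v\in U^{k+1}_{r_1}(z)\cap S^{k+1}_{r_1}(x)$. Then $v\in U^k_{2r_1}(x)\subset U^{k+1}_r(x)$. Since $f^{k+1}x\notin T_r$, we get $v=x$, which is the claim for $k+1$.

Thus $z\in U^K_{r_1}(x)\cap S^{-K}_{r_2}(y)$, and the union of the two corresponding continua is the required $C$.
\end{proof}

\begin{proposition}\label{expansive}
Let $f$ be cw$_F$-hyperbolic and let $\Lambda$ be a non-empty compact invariant set. There is a non-empty relatively open set $V\subset\Lambda$ with the following property. For each $R\in\N$ there is $\gamma>0$ such that $\Gamma_\gamma(x)=\{x\}$ whenever the orbit of $x\in\Lambda$ visits $V$ in every $R$ consecutive times.
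\end{proposition}

\begin{proof}
There are $r>0$ and a non-empty relatively open $V\subset\Lambda$ such that $T_r\cap V$ is meager in $\Lambda$. Otherwise each $T_{1/i}\cap\Lambda$, being a countable union of closed sets, would contain a dense open subset of $\Lambda$. Some $x$ would then lie in every $T_{1/i}$, and $S_c(x)\cap U_c(x)$ would be infinite, contrary to (P5). It follows that the set $\Lambda_0$ of points of $\Lambda$ whose orbits avoid $T_r\cap V$ is dense in $\Lambda$.

Given $R$, use (P2) to choose $r'\le c$ with $f^k(T_{r'})\subset T_r$ for $|k|\le R$. Let $2\gamma$ be the constant of Lemma \ref{partner} for $r'$. Let $x$ be as in the statement and $y\in\Gamma_\gamma(x)$. Fix $\eta>0$ and put $K=m(\eta)$.

Choose $x'\in\Lambda_0$ so close to $x$ that $d(x,x')\le\eta$, that $d(f^kx,f^kx')\le\gamma$ for $|k|\le K$, and that $f^kx'\in V$ whenever $f^kx\in V$ and $|k|\le K+R$. Every time $k$ with $|k|\le K$ is within $R$ of a time at which the orbit of $x'$ is in $V$, and hence outside $T_r$. So $f^kx'\notin T_{r'}$ for $|k|\le K$. Lemma \ref{partner} and (P3) give $d(x',y)\le\eta$. Thus $d(x,y)\le2\eta$ for every $\eta>0$, and $y=x$.
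\end{proof}

\subsection{The closing lemma}

\begin{proposition}\label{nearby}
If $f$ is cw$_F$-hyperbolic, then every neighborhood of a non-empty compact invariant set contains a periodic orbit.
\end{proposition}

\begin{proof}
Suppose that an open set $V_0$ contains a minimal set $M_0$ but no periodic orbit. We construct minimal sets $M_i$, open sets $V_i\supset M_i$ and integers $n_i\ge1$ such that
\begin{equation}\label{rigid}
\overline{V_i}\subset V_{i-1}\qquad\text{and}\qquad 0<d(f^{n_i}y,y)<1/i\quad\text{for all }y\in\overline{V_i}.
\end{equation}
Choose $\rho<1/(2i)$ such that the closed $\rho$-neighborhood of $M_{i-1}$ lies in $V_{i-1}$. The set $M_{i-1}$ contains periodic pseudo-orbits with arbitrarily small jumps. So one of them, of period $n_i$, is $\rho$-shadowed by some point. Let $M_i$ be a minimal set in the orbit closure of this point. Then $M_i\subset V_{i-1}$ and $d(f^{n_i}y,y)\le2\rho$ on $M_i$. Also $f^{n_i}$ has no fixed point in $M_i$, because $M_i\subset V_0$. A small neighborhood $V_i$ of $M_i$ satisfies \eqref{rigid}.

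The compact invariant sets $\bigcap_{k\in\Z}f^k(\overline{V_i})$ are non-empty and decreasing, so their intersection contains a minimal set $M$. For $y\in M$ and every $i$, \eqref{rigid} shows that $f^{n_i}y\in\Gamma_{1/i}(y)\setminus\{y\}$. But every orbit in $M$ visits each non-empty open subset of $M$ with bounded gaps. This contradicts Proposition \ref{expansive} for $\Lambda=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closing}]
(1) Let $\delta$ be a shadowing constant for $\eps/2$, and let $(x_k)$ be a $\delta$-pseudo-orbit of period $n$. The points that $\eps/2$-shadow it form a non-empty compact $f^n$-invariant subset of the open set
$$\{x:\ d(f^kx,x_k)<\eps\text{ for }0\le k<n\}.$$
By Proposition \ref{nearby} applied to $f^n$, this open set contains a periodic orbit of $f^n$. Any point of that orbit $\eps$-shadows $(x_k)$.

(2) Let $0<h<h_{\rm top}(f)$. By the variational principle, some chain recurrent class $\Lambda$ has entropy larger than $h$. Take $V\subset\Lambda$ from Proposition \ref{expansive}, and $p\in V$. Choose $\rho>0$ such that the points of $\Lambda$ within $2\rho$ of $p$ lie in $V$, and such that every orbit staying within $\rho$ of $\Lambda$ lies in $\Lambda$.

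We first find a subset of $\Lambda$ with large entropy whose orbits return near $p$ with bounded gaps. There are $h'>h$ and $\eta<\rho$ such that $\Lambda$ has $(n,3\eta)$-separated sets with at least $e^{nh'}$ points for infinitely many $n$. Let $\delta$ be a shadowing constant for $\eta$. Any two points of $\Lambda$ are joined by a $\delta$-pseudo-orbit in $\Lambda$ of length at most some fixed $l$. Extend each separated orbit segment at both ends to a pseudo-orbit from $p$ to $p$. For at least $e^{nh'}/l^2$ of the segments, the two added pieces have the same pair of lengths, so these loops have a common length $R\le n+2l$.

The orbits that $\eta$-shadow bi-infinite concatenations of these loops form a compact invariant subset of $\Lambda$. Its entropy is at least $(nh'-2\log l)/(n+2l)$, which exceeds $h$ when $n$ is large. Fix such an $n$, and let $Y$ be the support of an ergodic measure on this subset with entropy larger than $h$. Then $Y$ is transitive, and each of its orbits comes within $\rho$ of $p$ in every $R$ consecutive times.

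Let $\gamma$ be given by Proposition \ref{expansive} for $R$. For all small $\eta'>0$, every orbit that stays within $\eta'$ of $Y$ lies in $\Lambda$ and visits $V$ in every $R$ consecutive times. Choose such an $\eta'<\gamma/2$ for which $Y$ has $(k,3\eta')$-separated sets with at least $e^{kh}$ points for infinitely many $k$. Since $Y$ is transitive, there is a fixed $l'$ such that each of these segments extends to a periodic pseudo-orbit in $Y$, of some period $j\in[k,k+l']$, that is $\eta'$-shadowed by a point $y$. Then $f^jy\in\Gamma_\gamma(y)=\{y\}$. Different segments give different points, so
$$\sum_{j=k}^{k+l'}\#\Fix(f^j)\ge e^{kh}$$
for infinitely many $k$. This proves (2).
\end{proof}

\begin{question}
Does Theorem \ref{closing} remain true if the sets $C^s_c(x)\cap C^u_c(x)$ are only assumed to be countable?
\end{question}

\section{Cw-hyperbolic extensions of an Anosov diffeomorphism}

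In this section we show that the finiteness hypotheses in Theorems \ref{equilibrium} and \ref{closing} cannot be dropped.

\begin{theorem}\label{aperiodic}
There are topologically mixing cw-hyperbolic homeomorphisms $F$ and $F'$ of two-dimensional Peano continua such that
\begin{enumerate}
\item $F$ has finite topological entropy and no periodic points;
\item every homeomorphism of a zero-dimensional compact metric space is conjugate to a subsystem of $F'$. In particular, $F'$ has a Cantor set of fixed points.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nomme}
There is a topologically mixing cw$_F$-hyperbolic homeomorphism of a two-dimensional Peano continuum that has finite topological entropy and no measure of maximal entropy. In particular, it is not cwN-hyperbolic for any $N$.
\end{theorem}

All three examples come from one construction. We start with the product of an Anosov diffeomorphism and a sequence of shifts of finite type. It has a local product structure, but its local stable sets are not connected. We connect them by erasing a few symbols whenever the orbit on the torus meets a prescribed closed set. This way of joining a Cantor set of sheets is modeled on the spaces of Laakso \cite{La}; see also Barlow and Evans \cite{BE}. Here the identifications must be invariant and must produce a product structure at every scale.

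\subsection{The construction}

Let $A$ be the automorphism of $\T^2$ given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Its eigenvalues are $\lambda^{\pm1}$, with $\lambda>1$, and it has orthogonal unit eigenvectors $e_s$ and $e_u$. Denote by $I^s_\rho(x)$ and $I^u_\rho(x)$ the closed stable and unstable segments of radius $\rho$ centered at $x$.

\begin{definition}
A closed set $G\subset\T^2$ is a \emph{gate} if, for each $z\in G$, one of the two segments $I^s_\rho(z)$ and $I^u_\rho(z)$ meets the interior of $G$ for every $\rho>0$. A \emph{layer} is a triple $(\Sigma,m,G)$, where $G$ is a gate, $m\ge0$ is an integer, and $\Sigma$ is the vertex shift of a finite directed graph, such that
\begin{enumerate}
\item any two vertices are joined by paths of every length at least $2m+1$;
\item either $m=0$, in which case $\Sigma$ is a full shift, or $G\cap A^i(G)=\emptyset$ for $0<i\le2m+1$.
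\end{enumerate}
\end{definition}

Finite unions of closed round disks are gates. So is the complement of a small open rectangle with stable and unstable sides, and so is the image of a gate under any power of $A$. If $z$ lies in a gate $G$ and $\rho>0$, then
\begin{equation}\label{gate}
\text{$I^s_\rho(x)$ meets $G$ for all $x$ near $z$, \ or \ $I^u_\rho(x)$ meets $G$ for all $x$ near $z$.}
\end{equation}

Consider a finite or infinite sequence of layers $(\Sigma_j,m_j,G_j)$. Assume that every stable or unstable segment of length $\rho_j$ meets $G_j$, where $\rho_j\to0$ if the sequence is infinite. Write the points of $\Sigma=\prod_j\Sigma_j$ as $\omega=(\omega^j_k)$, and let $\sigma$ be the shift in $k$. The \emph{window} at $k$ in layer $j$ is the interval $[k-m_j,k+m_j]$. For $x\in\T^2$, let $E_j(x)\subset\Z$ be the union of the windows at the times $k$ with $A^kx\in G_j$. These are the erased positions: we identify $(x,\omega)$ with $(x,\omega')$ when
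$$\omega^j_k=\omega'^j_k\qquad\text{for all }j\text{ and all }k\notin E_j(x).$$
Let $q\colon\T^2\times\Sigma\to X$ be the quotient map. To see that $X$ is compact and metrizable, regard the symbols of each layer as the basis vectors of a Euclidean space, and put $G_j^*=\bigcup_{|i|\le m_j}A^i(G_j)$. The equivalence classes are exactly the fibers of the continuous map
\begin{equation}\label{coordinates}
(x,\omega)\mapsto\Big(x,\ \big(d(A^kx,G_j^*)\,\omega^j_k\big)_{j,k}\Big).
\end{equation}
The map $A\times\sigma$ induces a homeomorphism $F$ of $X$. The projection $\pi\colon X\to\T^2$ satisfies $\pi\circ F=A\circ\pi$.

\begin{proposition}\label{construction}
The space $X$ is a two-dimensional Peano continuum, and $F$ is topologically mixing and cw-hyperbolic.
\end{proposition}

\begin{proof}
\emph{Cw-expansivity.} By \eqref{coordinates}, each fiber of $\pi$ embeds in a product of finite sets and is totally disconnected. A continuum all of whose iterates are small projects to a point, since $A$ is expansive. So it is a point.

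Taking Hausdorff limits, we also see that for each $\eps>0$ there is $\rho>0$ such that every continuum $C\subset X$ with $\diam\pi(C)\le2\rho$ has $\diam C\le\eps$. Hence each component of $\pi^{-1}(I^s_\rho(x))$ has all its forward iterates of diameter at most $\eps$. The same holds for the backward iterates of the components of $\pi^{-1}(I^u_\rho(x))$.

\smallskip
\emph{Moving along a segment.} Let $I$ be a closed segment. For $\alpha,\beta\in\Sigma_j$, write $\alpha\sim_I\beta$ if the connected sets $q(I\times\{\omega\})$ and $q(I\times\{\omega'\})$ lie in the same component of $\pi^{-1}(I)$ whenever $\omega^j=\alpha$, $\omega'^j=\beta$ and the other layers agree. This is an equivalence relation, and its classes are closed because components are closed. It has the following properties.
\begin{enumerate}
\item[(a)] If $A^k(I)$ meets $G_j$ and $\alpha,\beta$ differ only in the window at $k$, then $\alpha\sim_I\beta$.
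\item[(b)] If $A^k(I)$ meets $G_j$ for all $k\le k_0$ and $\alpha,\beta$ agree on $(k_0+m_j,\infty)$, then $\alpha\sim_I\beta$. Symmetrically, this holds if $A^k(I)$ meets $G_j$ for all $k\ge k_0$ and $\alpha,\beta$ agree on $(-\infty,k_0-m_j)$.
\item[(c)] If $\omega^j\sim_I\omega'^j$ for every $j$, then $q(I\times\{\omega\})$ and $q(I\times\{\omega'\})$ lie in the same component of $\pi^{-1}(I)$.
\end{enumerate}
For (a), the two sets meet over any point of $I\cap A^{-k}(G_j)$. For (b), suppose that a sequence agrees with $\beta$ on $(k+m_j,\infty)$. Using a path of length $2m_j+1$, we can change it inside the window at $k$ so that it agrees with $\beta$ on $[k+m_j,\infty)$. Starting from $\alpha$ and doing this for $k=k_0,k_0-1,\dots$, we obtain sequences that are equivalent to $\alpha$ and converge to $\beta$. For (c), change one layer at a time and pass to the limit.

\smallskip
\emph{Cw-local-product-structure.} Fix $\rho>0$ and a point $q(z,\zeta)\in X$. Let $q(x,\omega)$ and $q(y,\omega')$ be close to it, and put $I=I^s_\rho(x)$ and $J=I^u_\rho(y)$. These segments meet. We will find $\omega''\in\Sigma$ such that
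\begin{equation}\label{meet}
\omega^j\sim_I\omega''^j\sim_J\omega'^j\qquad\text{for every }j.
\end{equation}
By (c), the component of $\pi^{-1}(I)$ through $q(x,\omega)$ then meets the component of $\pi^{-1}(J)$ through $q(y,\omega')$. With the first step and the compactness of $X$, this proves the cw-local-product-structure.

Suppose first that $\rho_j\le\rho$. Then $A^k(I)$ meets $G_j$ for all $k\le0$, and $A^k(J)$ meets $G_j$ for all $k\ge0$. Choose $\omega''^j\in\Sigma_j$ equal to $\omega'^j$ on $(-\infty,-m_j)$ and to $\omega^j$ on $(m_j,\infty)$. Then \eqref{meet} follows from (b).

Only finitely many layers remain. For each of them choose $L\in\N$ with $\lambda^L\rho\ge\rho_j$. Then $A^k(I)$ meets $G_j$ for $k\le-L$, and $A^k(J)$ meets $G_j$ for $k\ge L$. By \eqref{coordinates} and \eqref{gate}, if our two points are close enough to $q(z,\zeta)$, then for all $|k|\le L+2m_j+1$:
\begin{itemize}
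\item if $k\notin E_j(z)$, then $\omega^j_k=\omega'^j_k$;
\item if $A^kz\in G_j$, then $A^k(I)$ or $A^k(J)$ meets $G_j$.
\end{itemize}
Consider each $k$ with $|k|\le L+m_j$ and $A^kz\in G_j$. If $A^k(I)$ meets $G_j$, copy the window at $k$ from $\omega'^j$ into $\omega^j$. Otherwise copy it from $\omega^j$ into $\omega'^j$. These windows are disjoint, and the new sequences belong to $\Sigma_j$. This is clear if $m_j=0$. If $m_j>0$, the visits of the orbit of $z$ to $G_j$ are at least $2m_j+2$ apart, so the positions $k\pm(m_j+1)$ are outside $E_j(z)$ and the two sequences agree there.

By (a), we obtain $\alpha\sim_I\omega^j$ and $\beta\sim_J\omega'^j$ that agree on $[-L,L]$. Let $\omega''^j$ be equal to $\beta$ on $(-\infty,L]$ and to $\alpha$ on $[-L,\infty)$. By (b), $\alpha\sim_I\omega''^j\sim_J\beta$, which gives \eqref{meet}.

\smallskip
\emph{The space.} The map $F$ is mixing because it is a factor of the mixing map $A\times\sigma$. Nearby points of $X$ lie in a small continuum, so $X$ is locally connected. It then has finitely many components, and mixing implies that it has only one. Finally, $X$ contains the tori $q(\T^2\times\{\omega\})$ and $\pi$ has zero-dimensional fibers. By Hurewicz's theorem on dimension-lowering maps, $\dim X=2$.
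\end{proof}

\subsection{An example without periodic points}

We need gates that meet all short segments, are rarely visited, and avoid given periodic orbits.

\begin{lemma}\label{gates}
Let $\rho>0$ and $M\in\N$, and let $Y\subset\T^2$ be a finite set of rational points. There is a gate $G$, disjoint from $Y$, that meets every stable or unstable segment of length $\rho$ and satisfies $G\cap A^i(G)=\emptyset$ for $0<i\le M$.
\end{lemma}

\begin{proof}
Let $D=\{(x_1,x_2)\in\T^2:nx_1\in\Z\}$, with $n$ so large that every stable or unstable segment of length $\rho$ crosses $D$ at two or more interior points. For $i\ne0$, the set $D\cap A^i(D)$ is finite and consists of rational points, because $A^i$ preserves no rational direction. Let $Y'$ be the union of $Y$ and these sets for $0<i\le M$.

A line of irrational slope contains at most one rational point of $\T^2$. So each of our segments crosses $D\setminus Y'$ at an interior point. Crossings persist under small translations, and the space of segments is compact. Hence some compact set $D'\subset D\setminus Y'$ meets all the segments. It is disjoint from $Y$ and from $A^i(D')$ for $0<i\le M$. Let $G$ be a finite union of sufficiently small closed disks that are centered in $D'$ and cover it.
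\end{proof}

\begin{proof}[Proof of Theorem \ref{aperiodic}]
(1) For $j\ge1$, let $\Sigma_j$ be given by the graph with vertices $0,1,\dots,2^j$ and edges
$$i\to i+1\quad(0\le i<2^j),\qquad 2^j-1\to0,\qquad 2^j\to0.$$
Its two simple cycles have the coprime lengths $2^j$ and $2^j+1$. So there is $m_j$ such that any two vertices are joined by paths of every length at least $2m_j+1$. Every periodic point of $\Sigma_j$ has period at least $2^j>j$, and the entropy of $\Sigma_j$ is at most $2^{-j}\log2$.

Let $G_j$ be given by Lemma \ref{gates} for $\rho=1/j$, $M=2m_j+1$ and $Y=\Fix(A^j)$. By Proposition \ref{construction}, the resulting $F$ is mixing and cw-hyperbolic. As a factor of $A\times\sigma$, it has entropy at most $\log\lambda+\log2$.

Suppose that $F^n$ fixes $q(x,\omega)$ for some $n\ge1$. Then the orbit of $x$ lies in $\Fix(A^n)$ and misses $G_n$, so $E_n(x)=\emptyset$. No symbol of layer $n$ is erased over $x$, and therefore $\sigma^n\omega^n=\omega^n$. But $\Sigma_n$ has no such point.

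(2) For every $j\ge1$ take $\Sigma_j=\{0,1\}^\Z$ and $m_j=0$, and let $G_j$ be given by Lemma \ref{gates} for $\rho=1/j$ and $Y=\{0\}$. Nothing is erased over the fixed point $0$. So the resulting map $F'$ acts on $\pi^{-1}(0)$ as the full shift over the Cantor set $\{0,1\}^\N$. Every homeomorphism of a zero-dimensional compact metric space embeds in this shift, by sending each point to its orbit.
\end{proof}

\begin{remark}
The closing arguments of \cite{CR,COR} assume that two small adjacent sides of a rectangle, one stable and one unstable, can be completed by two sides of nearly the same sizes in the cw-metric of \cite{ACCV}. Such holonomies are called jointly pseudo-isometric. The example in (1) shows that this property is not automatic.

Those papers also state their results under a hypothesis of joint continuity, from which they derive the pseudo-isometric property. Some care is needed at this point. The bare assertion that two sufficiently small sides can be completed by two small sides follows from (P4). It therefore holds in our example, and it cannot by itself produce periodic points. We use no result of \cite{CR,COR}.
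\end{remark}

\subsection{An example without a measure of maximal entropy}

The idea, familiar from transient countable Markov shifts, is to place more and more entropy on orbits that stay longer and longer near a fixed point.

Near $0\in\T^2$ we use coordinates $(s,u)$ along $e_s$ and $e_u$, so that $A(s,u)=(s/\lambda,\lambda u)$. Choose small $a,b>0$ such that $w=(b,0)$ lies on the unstable line of $0$ and $(0,a)$ lies on the stable line of $0$. Put $Q=(0,b)\times(0,a)$ and
$$O_j=(\lambda^{-j-1}b,\lambda^{-j}b)\times(\lambda^{-j-1}a,\lambda^{-j}a),\qquad j\ge1.$$
The rectangles $A^i(O_j)$, with $j\ge1$ and $|i|\le j$, are pairwise disjoint subsets of $Q$. Let $\Sigma_j$ be the full shift on $n_j$ symbols, $m_j=0$ and $G_j=\T^2\setminus O_j$. Since $\diam O_j\to0$, Proposition \ref{construction} applies.

\begin{lemma}\label{finite}
For every choice of the integers $n_j$, the map $F$ is cw$_F$-hyperbolic.
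\end{lemma}

\begin{proof}
Let $\xi\in X$ and $z=\pi(\xi)$. Fix a small $\rho$, and put $I=I^s_\rho(z)$ and $J=I^u_\rho(z)$, so that $I\cap J=\{z\}$. For $c$ small, independently of $\xi$, we have $\pi(S_c(\xi))\subset I$ and $\pi(U_c(\xi))\subset J$. So $S_c(\xi)\cap U_c(\xi)\subset\pi^{-1}(z)$.

A point of $\pi^{-1}(z)$ is determined by its symbols $\omega^j_k$ with $A^kz\in O_j$. If $A^k(I)\subset O_j$, then $\omega^j_k$ is a continuous function on $\pi^{-1}(I)$, hence constant on the connected set $S_c(\xi)$. The same holds for $J$ and $U_c(\xi)$. Call $(j,k)$ \emph{free} if $A^kz\in O_j$ and neither $A^k(I)$ nor $A^k(J)$ is contained in $O_j$. It suffices to show that there are finitely many free pairs. By symmetry we consider only $k\ge0$.

Let $\partial_j$ be the union of the two unstable sides of $O_j$. If $(j,k)$ is free, then $I$ meets $A^{-k}(\partial_j)$ at a point of the form
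$$y=A^iw+te_u,\qquad i\in\{j-k,\,j-k+1\},\qquad 0<t\le\lambda^{-j-k}a.$$
Suppose that there are infinitely many free pairs with $k\ge0$. Along them $t\to0$, and after passing to a subsequence there are two cases.

If $i$ is bounded below, then the points $A^iw$ lie in a fixed compact stable segment $I'$. But $I'+te_u$ meets $I$ for only finitely many $t\in(0,1]$, a contradiction.

If $i\to-\infty$, then $y=\tau e_u$ with $\tau\to0$, because $w$ lies on the unstable line of $0$. The segment $I$ contains $\tau e_u$ for only finitely many $\tau\in[-1,1]$, so eventually $y=0$. This is impossible, since $0$ is fixed and does not lie in $\partial_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nomme}]
Partition $\T^2$ into $r$ Borel sets of diameter less than an expansivity constant of $A$, one of which contains $Q$. Put
$$\theta=\log(4r),\qquad n_j=\big\lfloor e^{\theta(2j+1)}/(8j^2)\big\rfloor.$$
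By Proposition \ref{construction} and Lemma \ref{finite}, $F$ is mixing and cw$_F$-hyperbolic. We show that $h_{\rm top}(F)\ge\theta$ and that $h_\mu(F)<\theta$ for every invariant probability measure $\mu$. The theorem then follows from the variational principle and Theorem \ref{equilibrium}.

There is $\eta>0$, independent of $j$, such that $O_j$ contains every point whose orbit stays $\eta$-close to the orbit of the center of $O_j$ during $[-j,j]$. By the specification property of $A$, there is $l$ such that each $O_j$ contains a periodic point of some period $p_j\le2j+l$. On the fiber over this point, $F^{p_j}$ factors onto the full shift on $n_j$ symbols. Hence
$$h_{\rm top}(F)\ge\lim_{j\to\infty}\frac{\log n_j}{2j+l}=\theta.$$

For the upper bound, divide each orbit of $F$ into labeled blocks. If the projected orbit visits $O_j$ at time $k$, then $[k-j,k+j]$ is a block, labeled by $j$ and the symbol $\omega^j_k$. These intervals are disjoint. Every other time forms a block of length one, labeled by the element of the partition that contains the projected point. Writing $|\beta|$ for the length of a block with label $\beta$, we have
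\begin{equation}\label{transient}
\sum_\beta e^{-\theta|\beta|}=re^{-\theta}+\sum_{j\ge1}n_je^{-\theta(2j+1)}\le\frac12.
\end{equation}
Let $B\subset X$ be the set of points at which a block starts. Every orbit meets $B$ infinitely often in both directions, so $\mu(B)>0$. The return time to $B$ is the length of the block. The sequence of labels determines the itinerary on $\T^2$ and all the symbols that are not erased. So the labels form a generating partition for the first return map to $B$.

Let $(p_\beta)$ be the distribution of the labels for the normalized restriction of $\mu$ to $B$. Kac's formula gives $\mu(B)\sum_\beta p_\beta|\beta|=1$. By \eqref{transient} and Jensen's inequality,
$$-\sum_\beta p_\beta\log p_\beta\le\theta\sum_\beta p_\beta|\beta|-\log2.$$
Abramov's formula now yields $h_\mu(F)\le\theta-\mu(B)\log2<\theta$.
\end{proof}

\begin{remark}
Keeping only the first layer, with $n_1=2$, gives a cwN-hyperbolic homeomorphism for some $N$. Indeed, $\partial_1$ lies in a set $\{\tau e_u:\tau_0\le|\tau|\le\tau_1\}$ with $\tau_0>0$. Each point then lies in a bounded number of the sets $A^{-k}(\partial_1)$ with $k\ge0$. Also, $I$ meets $\{\tau e_u:|\tau|\le\tau_1\}$ in a bounded number of points. So the number of free pairs is bounded.

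In this example, collapsing the complement of one of the two sheets over $A^{-k}(O_1)$ gives a map $X\to\mathbb S^2$. Its degree on the torus $q(\T^2\times\{\omega\})$ is $\pm1$ or $0$, according to the symbol $\omega^1_k$. These maps define infinitely many independent classes in \v Cech cohomology, so $X$ is not a polyhedron. Thus, beyond surfaces, Theorem \ref{equilibrium} applies to systems that are not quotients of algebraic Anosov maps by finite affine groups.
\end{remark}

Theorem \ref{aperiodic} settles the question on periodic points in the setting in which it was asked, that of Peano continua. On closed surfaces periodic points always exist \cite[Theorem 4.1]{ACCV}. The following case remains.

\begin{question}
Does every cw-hyperbolic homeomorphism of a closed manifold of dimension at least three have a periodic point?
\end{question}

\end{document}
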